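\documentclass[pra,preprint,amsmath,amssymb,aps]{revtex4-1}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\begin{document}
\title{Anchor-free Delta-Learning with certified errors for the cluster Gutzwiller approximation of strongly correlated bosons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The cluster Gutzwiller method yields phase diagrams of lattice bosons at a cost that is exponential in the cluster size. $\Delta$-Learning lowers this cost, but existing schemes must still solve the large target cluster at one or more anchor points, and they have no error bound. We construct a scheme that needs no anchor. It uses the susceptibility matrix of one training cluster of side $\ell$ to predict the Bose-Hubbard phase boundary of every larger cluster. We prove that each point predicted to be insulating is insulating for the target. We also bound the missed part of the Mott lobes, tips included, independently of the target size. When every boundary site has its own mean field, the error is exponentially small in $\ell$. With a common mean field it is $O(\ell^{-2}\log^2\ell)$ away from the tips, and it tends to zero at the tips as well. The results cover square and cubic lattices, bipartite superlattices and hexagonal lattices (with armchair edges for the exponential rate). They require neither small hopping nor an occupation cutoff. The proof further shows that the site-resolved method does not converge to the exact phase boundary as the cluster grows.
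\end{abstract}
\maketitle

\section{Introduction}
Bosonic atoms in optical lattices realize the Bose-Hubbard model and its transition between a superfluid and a Mott insulator \cite{Fisher,Greiner}. The transition can be located by strong-coupling expansions \cite{FM}, by quantum Monte Carlo simulations \cite{QMC} and, in one dimension, by the density-matrix renormalization group \cite{DMRG}. A simpler alternative is the cluster Gutzwiller method, which solves a finite cluster exactly and replaces its surroundings by mean fields. One version uses a common mean field measured at a central site \cite{Luhmann}. Another assigns a mean field to every boundary site \cite{Pisarski,McIntosh}. Both are expected to become exact for infinite clusters \cite{Luhmann,McIntosh}, and both have a cost exponential in the number of sites. The single-site theory was recently analyzed rigorously in Ref.~\cite{Farhat}.

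To reduce this cost, Lin, Wang and Yue \cite{Lin} adapted $\Delta$-Learning from quantum chemistry \cite{Rama}. They fit the difference between the phase boundaries of a small and a large cluster to four critical points of the large one. Yang, Yue and Lin \cite{Yang} reduced the number of these anchors to one, by assuming that the shape of the difference does not depend on the cluster size. In both schemes an anchor still has exponential cost, and the accuracy is known only by comparison with the full calculation. The reported error also grows with the target: on the square lattice it is $0.308\%$, $1.045\%$ and $1.840\%$ for $2\times2$, $3\times3$ and $4\times4$ clusters \cite{Yang}. General guarantees for learning ground states \cite{Huang} assume a gap and concern observables within one phase, so they do not apply directly to a phase boundary.

In this paper, we remove the last anchor and prove error bounds that do not grow with the target. We apply the $\Delta$ correction to the susceptibility matrix, from which the phase boundary follows by linear algebra. The prediction is always on the safe side (Theorem~\ref{t1}), and it converges along the whole lobe (Theorem~\ref{t2}). For site-resolved fields the convergence is exponential, because the lobes of that method keep a fixed distance from the exact transition for all cluster sizes (Theorem~\ref{t3}). This disproves the expectation stated in Ref.~\cite{McIntosh}.

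Our basic tool is an inequality of Simon-Lieb type \cite{Simon,Lieb}. We obtain it by switching colors between two copies of the system. This technique is well known for the Ising model \cite{Aizenman}, and was recently used to prove such inequalities for the dimer and quantum XY models \cite{XY}. The main additional steps are a strict form of the inequality and a half-space argument that turns it into a uniform gap.

\section{A brief review of the cluster Gutzwiller criterion}
We describe the lattice $\Lambda\subset\mathbb R^d$ in coordinates along its cell vectors, so that it is invariant under $\mathbb Z^d$. Distances $|x-y|$ are in the maximum norm. Bonds $x\sim y$ have length at most one, and each site has at most $z$ neighbors. A cluster is a box $S=\Lambda\cap\prod_i[0,L_i)$ with integer $L_i$. We assume that all boxes, including a single cell, are finite and connected. With the repulsion $U$ as the unit of energy,
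\begin{equation}
H_S=-J\sum_{x\sim y}b_x^\dagger b_y+\frac12\sum_x n_x(n_x-1)-\sum_x\mu_xn_x ,
\end{equation}
where the first sum is over ordered pairs in $S$. Here $\mu_x=\mu+\epsilon_x$, and the periodic offsets satisfy $\max_x\epsilon_x=0$. They vanish for simple lattices and take two values for a bipartite superlattice.

The cluster Gutzwiller method adds $-\sum_xh_x(b_x+b_x^\dagger)$ to $H_S$ and imposes $h=J\Gamma\varphi$, with $\varphi_x=\langle b_x\rangle\ge0$. The nonnegative matrix $\Gamma$ specifies the closure. We consider the two usual choices.

\emph{Site-resolved closure.} The lattice is tiled by copies of $S$, and $\Gamma(x,y)$ counts the bonds from $x$ to copies of $y$ in other tiles. This symmetric matrix results from varying a product of identical cluster states.

\emph{Common-field closure.} Here $\Gamma=\sum_{j=1}^qv_j\alpha_j^{T}$ with $q$ fixed. The vector $v_j$ counts the bonds from each site to the $j$th mean field, and the probability vector $\alpha_j$ says where that field is measured. Reference~\cite{Luhmann} has $q=1$ and a central site. A bipartite superlattice needs $q=2$.

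At inverse temperature $\beta$, the Green function and the susceptibility matrix at $h=0$ are
\begin{equation}
G(x,t;y,s)=\langle\mathcal T\,b_x(t)b_y^\dagger(s)\rangle,\qquad
\chi(x,y)=\int_0^\beta G(x,t;y,0)\,dt .
\end{equation}
We call $(J,\mu)$ \emph{regular} for a finite system if its ground state is unique. By the Perron-Frobenius theorem, this fails only where sectors with different particle numbers cross. At a regular point $\chi$ has a finite limit as $\beta\to\infty$. With this limit $\chi_S$, and with $r$ denoting the spectral radius, the Gutzwiller Mott region is
\begin{equation}
\mathcal M_S=\{(J,\mu)\text{ regular}:\ \rho_S<1\},\qquad \rho_S=r(J\chi_S\Gamma).
\end{equation}
This is the usual stability criterion \cite{Pisarski,Luhmann}. For $\rho_S>1$ the solution $\varphi=0$ is unstable under iteration. For $\rho_S<1$ it is the only solution, since Lemma~\ref{l2}(c) below gives $\varphi\le J\chi_S\Gamma\varphi$.

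Throughout, $\le$ and $|\cdot|$ are entrywise for vectors and matrices, and $\preceq$ compares quadratic forms. The operator norm $\|\cdot\|$ and the radius $r$ are increasing functions of the entries of a nonnegative matrix.

\section{Anchor-free $\Delta$-Learning for ultracold bosons}
The training cluster $B$ is the box with all sides equal to $\ell$, where $2\le\ell\le\min_iL_i$. Its matrix $\chi_B$ is the only many-body input.

For each $x\in S$, let $B_x\subset S$ be the translate of $B$ that is centered on $x$ as nearly as possible. Explicitly, its $i$th offset is the integer in $[0,L_i-\ell]$ closest to $\lfloor x_i\rfloor-\lfloor\ell/2\rfloor$. Then $x\in B_x$, and all sites of $S\setminus B_x$ are farther than $\ell/2-1$ from $x$. Define two matrices on $S$ by
\begin{align}
\hat\chi(x,y)&=\chi_{B_x}(x,y), && y\in B_x,\\
E(x,v)&=J\sum_{u\in B_x,\;u\sim v}\chi_{B_x}(x,u), && v\in S\setminus B_x,
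\end{align}
with all other entries zero. Let $\eta$ be the largest row sum of $E$. When $\eta<1$, we correct the baseline $\hat\chi$ by
\begin{equation}\label{pred}
\Delta=(1-E)^{-1}E\hat\chi,\qquad
\chi^+=\min\{\hat\chi+\Delta,\ (\hat\chi+\Delta)^T\},
\end{equation}
where the minimum is entrywise. This resembles cluster perturbation theory \cite{CPT}, with overlapping clusters as in the restricted Schwarz method \cite{Schwarz}. There are no fitted parameters. The predicted Mott region is
\begin{equation}
\mathcal M^+=\{(J,\mu)\text{ regular for }B:\ \eta<1,\ \rho^+<1\},\qquad\rho^+=r(J\chi^+\Gamma).
\end{equation}

\begin{theorem}\label{t1}
If $(J,\mu)$ is regular for $B$ and $\eta<1$, then it is regular for $S$ and
\begin{equation}\label{cert}
\chi_S\le\chi^+\le\chi_S+2(1-E)^{-1}E\chi_S .
\end{equation}
In particular, $\mathcal M^+\subset\mathcal M_S$ for every target and every closure.
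\end{theorem}

For the proof we work at finite $\beta$, on a finite set of sites, with the more general Hamiltonian
\[
H(w)=-\sum_{u,v}w_{uv}b_u^\dagger b_v+\frac12\sum_un_u(n_u-1).
\]
The real matrix $w$ has nonnegative off-diagonal entries and need not be symmetric. Take two independent copies, a red one $b$ and a blue one $b'$. We call an inserted creation operator a source and an inserted annihilation operator a sink. Operators at equal times are normal ordered.

\begin{lemma}\label{l1}
Fix $w$ and a finite list of sources and sinks in space and time. There are weights $P(\pi)\ge0$, indexed by the pairings $\pi$ of the list, with the following property. For any coloring of the list, the unnormalized two-copy correlation is the sum of $P(\pi)$ over the admissible pairings. A pairing is admissible if each pair consists of a source and a sink of equal colors, or of two sources or two sinks of opposite colors.
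\end{lemma}
\begin{proof}
Put $m_u=n_u+n_u'$. The two-copy Hamiltonian is $H_0-\sum_un_un_u'$, where
\[
H_0=-\sum_{u,v}w_{uv}(b_u^\dagger b_v+b_u'^\dagger b_v')+\frac12\sum_um_u(m_u-1).
\]
We use the Feynman-Kac representation of $H_0$ \cite{Ginibre}. A time-ordered trace is a sum over bijections from sources to sinks. Each source is joined to its sink by a path that runs forward around the time circle, and there is in addition a gas of closed loops. A jump $v\to u$ has weight $w_{uv}\,dt$, a loop has a factor two, and the configuration has the factor
\begin{equation}\label{FK}
\exp\int_0^\beta\sum_u\Big[w_{uu}m_u-\tfrac12m_u(m_u-1)\Big]dt ,
\end{equation}
where $m_u(t)$ counts all lines at $u$. The colors enter only through the rule that the two ends of a path agree.

Now expand in $\sum_un_un_u'$. Each term is a \emph{contact}, with two labeled incoming legs and two labeled outgoing legs. It has weight $dt/4$, and we sum over the four colorings in which the incoming legs differ and the outgoing legs differ. The correlation is then an integral over diagrams of a color-independent weight times the number of allowed colorings. All terms are nonnegative and the trace is finite, so they may be rearranged.

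At each contact, join the two incoming legs and join the two outgoing legs, as in loop representations of quantum spins \cite{AN}. The paths form chains, along which both the color and the direction of time alternate. A closed chain has two colorings. An open chain pairs two members of the list. It has one coloring if that pair is admissible, and none otherwise. Let $P(\pi)$ be the total weight of the diagrams with pairing $\pi$, with a factor two for each closed chain.
\end{proof}

Thus we may \emph{switch} a pair, that is, change the colors of both members, without changing the weight.

\begin{lemma}\label{l2}
(a) For four space-time points,
$0\le\langle\mathcal T\,b_1b_2b_3^\dagger b_4^\dagger\rangle\le G_{13}G_{24}+G_{14}G_{23}$.

(b) The susceptibilities $\chi$ of $H(w)$ and $\chi'$ of $H(w')$ are nonnegative and satisfy
\begin{equation}\label{comp}
|\chi-\chi'|\le\chi'\,|w-w'|\,\chi .
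\end{equation}

(c) In a field $h\ge0$, we have $\langle b_x\rangle\le(\chi h)_x$.
\end{lemma}
\begin{proof}
(a) Let $Z$ be the partition function. Coloring all points red gives $Z^2\langle\mathcal T\,b_1b_2b_3^\dagger b_4^\dagger\rangle=P(13|24)+P(14|23)$. Coloring $2$ and $4$ blue gives $Z^2G_{13}G_{24}\ge P(13|24)$. The other pairing is bounded in the same way.

(b) Let the red copy have the matrix $w$ and the blue copy $w'$. Expand both around $w^0=\min(w,w')$. This inserts red \emph{marks} $(w-w^0)_{uv}b_u^\dagger b_v$ and blue marks $(w'-w^0)_{uv}b_u'^\dagger b_v'$. Apply Lemma~\ref{l1} to $w^0$ and to the list formed by the marks, a sink at $x$ and a source at $y$. Then $ZZ'\chi(x,y)$ is the total weight with $x,y$ red, and $ZZ'\chi'(x,y)$ is the total weight with $x,y$ blue. The terms that pair $x$ with $y$ cancel in the difference.

In the remaining terms of $ZZ'\chi$, the sink $x$ is paired with the source of a red mark or with the sink of a blue mark. Switch this pair. In either case $x$ and the source $u$ of that mark are now blue, while its sink $v$ and the source $y$ are red. Drop the condition on the pairing and sum over the other marks. The result is $ZZ'\sum_{u,v}\chi'(x,u)|w-w'|_{uv}\chi(v,y)$.

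In the remaining terms of $ZZ'\chi'$, switch the pair containing $y$. This produces the same coloring, and hence the same upper bound. Both remainders are nonnegative, so Eq.~(\ref{comp}) follows.

(c) Expand the red copy in $h$, and leave the blue copy without a field. The red sink $x$ must be paired with a source $h_ub_u^\dagger$. Switch this pair and drop the condition on the pairing.
\end{proof}

We record three consequences for a symmetric $w$ on a connected graph. First, Eq.~(\ref{comp}) gives
\begin{equation}\label{norm}
\|\chi'\|\le\frac{\|\chi\|}{1-\|\chi\|\,\big\||w-w'|\big\|}
\end{equation}
whenever the denominator is positive.

Second, on a cluster take $w'_{uv}=w_{uv}e^{\kappa(|u-y|-|v-y|)}$, as in the Combes-Thomas argument \cite{CT}. This is a similarity transformation, under which $\chi'(x,y)=e^{\kappa|x-y|}\chi(x,y)$. Since $\||w-w'|\|\le zJ(e^\kappa-1)$,
\begin{equation}\label{decay}
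\|\chi\|\le M\quad\Longrightarrow\quad\chi(x,y)\le2Me^{-\kappa_M|x-y|},\qquad\kappa_M=\log\Big(1+\frac1{2zJM}\Big).
\end{equation}

Third, the Lehmann representation shows that $G(x,t;y,0)$ is a positive semidefinite matrix whose diagonal entries are convex on $0<t<\beta$. Hence $G(x,\beta/2;x,0)\le\chi(x,x)/\beta$. The particle number $N$ is conserved, so Lemma~\ref{l2}(a), applied to $\langle n_x(\beta/2)n_y(0)\rangle$, gives
\begin{equation}\label{var}
\operatorname{Var}N\le\sum_{x,y}G(x,\beta/2;y,0)^2\le(\operatorname{Tr}\chi)^2/\beta^2 .
\end{equation}
A point at which $\chi$ stays bounded as $\beta\to\infty$ is therefore regular.

\begin{proof}[Proof of Theorem~\ref{t1}]
Compare $S$ with the system in which the bonds between $B_x$ and $S\setminus B_x$ are cut. Taking row $x$ of Eq.~(\ref{comp}) for each $x$ gives
\[
(1-E)\chi_S\le\hat\chi\le(1+E)\chi_S .
\]
For large $\beta$ we still have $\eta<1$, so $(1-E)^{-1}$ is nonnegative. Multiply by it, and use $(1-E)^{-1}\hat\chi=\hat\chi+\Delta$ and the symmetry of $\chi_S$. This proves Eq.~(\ref{cert}) for large $\beta$. In particular $\chi_S$ stays bounded, so the point is regular for $S$ and we may take the limit.
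\end{proof}

\section{Accuracy of the predicted phase diagrams in various Bose-Hubbard models}
Fix any window $\mathcal W=[J_1,J_2]\times[\mu_1,\mu_2]$ with $J_1,\mu_1>0$. It may contain several lobes and their tips. From now on, positive constants such as $c$ and $C$ depend only on $\mathcal W$, the lattice, the offsets and $q$. They never depend on $S$, $\ell$ or $\beta$.

The exponential bound uses the following symmetry.
\begin{quote}
(R) For every site $x$ and direction $i$, an affine symmetry of the model fixes $x$ and reverses $y_i-x_i$ for all $y$. Its linear part preserves $\mathbb Z^d$.
\end{quote}
Inversion through $x$ gives (R) for the chain, the square and cubic lattices, and their bipartite superlattices. For the hexagonal lattice, take one hexagon as the cell, with cell vectors parallel to bonds and three bond lengths long. The clusters then have armchair edges, and the mirror lines through each site give (R).

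By Theorem~\ref{t1}, the misclassified chemical potentials at a given $J$ form the set
\[
\mathcal E(J)=\{\mu\in[\mu_1,\mu_2]:(J,\mu)\in\mathcal M_S\setminus\mathcal M^+\}.
\]
We measure the error by its total length $|\mathcal E(J)|$.

\begin{theorem}\label{t2}
The following bounds hold for every target $S$ and every $J\in[J_1,J_2]$.

(a) For the site-resolved closure on a lattice with (R), $|\mathcal E(J)|\le Ce^{-c\ell}$.

(b) For either closure, without assuming (R), let $I\subset(\mu_1,\mu_2)$ be a maximal interval of points that are regular for $S$. Then
\[
|\mathcal E(J)\cap I|\le C\min\Big\{\frac{\log^2\ell}{|I|^3\,\ell^2},\ \sqrt{\frac{\log\ell}{\ell}}\Big\}.
\]
\end{theorem}
At fixed $J$, each lobe lies in one such interval. The first bound in (b) therefore applies wherever the lobe has a fixed positive width, and the second covers the tip.

\begin{theorem}\label{t3}
Consider the site-resolved closure on a lattice with (R). There is a constant $\gamma>0$ such that, for every cluster $S$ and every $(J,\mu)\in\mathcal M_S\cap\mathcal W$, we have $\|\chi_S\|\le1/\gamma$, and the exact ground state of the infinite lattice is incompressible throughout
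\begin{equation}\label{diamond}
z|J'-J|+|\mu'-\mu|<\gamma .
\end{equation}
\end{theorem}
Thus the site-resolved lobes miss a fixed neighborhood of the exact boundary, however large the cluster is. The classical Ising chain offers an elementary analogue. There, self-consistency at the ends of $L$ spins gives $\beta J(1+\tanh^{L-1}\beta J)=1$, so the predicted critical temperature tends to $J$ although the true one is zero.

\subsection{Uniform estimates and a strict inequality}
Write $\bar n_x=\langle n_x\rangle$.

\begin{lemma}\label{l3}
There is a constant $D$ such that, on any box or torus, for $\beta\ge1$ and parameters in $\mathcal W$:

(a) $c\le\bar n_x\le C$ and $0\le G\le C$;

(b) $D\chi(x,y)\ge\delta_{xy}+J\sum_{v\sim x}\chi(v,y)$;

(c) $-DG\le\partial_tG(x,t;y,s)\le C$ for $t\ne s$, and $G$ jumps upward by $\delta_{xy}$ at $t=s$.
\end{lemma}
\begin{proof}
The equation of motion reads
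\begin{equation}\label{eom}
\partial_tG(x,t;y,0)=\delta_{xy}\delta(t)+\sum_vw_{xv}G(v,t;y,0)-\langle\mathcal T(n_xb_x)(t)\,b_y^\dagger(0)\rangle .
\end{equation}
By Lemma~\ref{l2}(a), the last expectation lies between $0$ and $2\bar n_xG(x,t;y,0)$.

The convex function $G(x,t;x,0)$ goes from $\bar n_x+1$ to $\bar n_x$ on $(0,\beta)$, so its final slope is at least $-1/\beta$. At a site of maximal density, Eq.~(\ref{eom}) then gives $\bar n_x(\bar n_x-1)\le C\bar n_x+1$. Hence $\bar n_x\le C$. Convexity and the Cauchy-Schwarz inequality give $G\le C$.

Choose $D\ge\max_x(2\bar n_x-\mu_x)$. Part (c) follows from Eq.~(\ref{eom}). Integrating that equation over the time circle gives (b), and also shows that $2\bar n_x>\mu_x$.

In particular $\bar n_x\ge\mu_1/2$ wherever $\epsilon_x=0$. For neighbors $x,y$, the identity $\langle[H,b_x^\dagger b_y]\rangle=0$ reads
\[
J\sum_{u\sim x}\langle b_u^\dagger b_y\rangle=(\mu_y-\mu_x)\langle b_x^\dagger b_y\rangle+J\sum_{v\sim y}\langle b_x^\dagger b_v\rangle+\langle b_x^\dagger(n_x-n_y)b_y\rangle .
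\]
The left side is at least $J\bar n_y$. The right side is at most $C\sqrt{\bar n_x}$, by Lemma~\ref{l2}(a) and Cauchy-Schwarz. Since a cell is connected, the lower bound on the density spreads to all its sites.
\end{proof}

Part (b) implies that moving either argument of $\chi$ along a bond changes $\chi$ by at most a constant factor.

Now tile a torus of $K^d$ cells by copies of $S$, where $K$ is a large common multiple of the $L_i$. Let $W$ be the adjacency matrix of the bonds between different tiles, and let $\partial$ be the set of their endpoints. Let $\chi_T$ be the susceptibility of the torus and $\chi_0$ that of the decoupled tiles. Equation~(\ref{comp}) gives $\chi_T\le\chi_0+J\chi_0W\chi_T$. On $\partial$ this can be improved by a fixed factor.

\begin{lemma}\label{l4}
There is a constant $c_0>0$ such that, for $\beta\ge1$, parameters in $\mathcal W$, $x\in\partial$ and all $y$,
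\begin{equation}\label{strict}
(1+c_0)\chi_T(x,y)\le\chi_0(x,y)+(J\chi_0W\chi_T)(x,y).
\end{equation}
\end{lemma}
\begin{proof}
Use the expansion of Lemma~\ref{l2}(b), with the red copy on the torus and the blue copy on the decoupled tiles. All marks are red and lie on bonds of $W$. Put the sink $x$ at time $0$, and integrate over the time $s$ of the source $y$.

The quantity $ZZ'(J\chi_0W\chi_T)(x,y)$ is the total weight when $x$ and the source of one distinguished mark are blue, and the rest of the list is red. Write it as $R_1+R_2$, where $R_1$ contains the terms that pair the two blue members. The proof of Lemma~\ref{l2}(b) shows that $ZZ'(\chi_T-\chi_0)(x,y)\le R_1$. It remains to show that $R_2\ge c_0ZZ'\chi_T(x,y)$.

Choose a neighbor $v$ of $x$ in another tile, and a small $\delta<1/2$. Keep only the diagrams that have the following features at times $-\delta<t_1<0<t_2<t_3<\delta$:
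\begin{enumerate}
\item The distinguished mark is a hop $v\to x$ at $t_3$, another mark is a hop $x\to v$ at $t_2$, and there is a contact at $(x,t_1)$.
\item The outgoing legs of this contact run to the sinks $(x,0)$ and $(x,t_2)$, and the source $(v,t_2)$ runs to the sink $(v,t_3)$. These three paths neither jump nor wind around the time circle.
\end{enumerate}
Here the blue sink is paired with a red sink, so these diagrams belong to $R_2$. The chain starting at the blue sink identifies the contact and the second mark, so no diagram is counted twice.

Delete the three paths. The two assignments of the outgoing legs and the two colorings of the incoming legs cancel the factor $1/4$. The contact thus becomes the insertion $b_x(t_1)b_x'(t_1)$, and the rest of the diagram is unrestricted. By Eq.~(\ref{FK}), the deleted paths contributed a factor of at least $e^{-\mathcal A}\ge1-\mathcal A$, where
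\[
\mathcal A=\int_{-\delta}^{\delta}\big[2m_x(\tau)+m_v(\tau)+C\big]d\tau
\]
and $m$ counts the remaining lines. Summing over the rest of the diagram gives
\[
\frac{R_2}{ZZ'}\ge J^2\int dt_1dt_2dt_3\int_0^\beta ds\,
\big\langle\mathcal T\,b_x(t_1)b_y^\dagger(s)\,b_x'(t_1)b_x'^\dagger(t_3)\,(1-\mathcal A)\big\rangle ,
\]
where the two copies are independent and $m=n+n'$.

After integration over $s$, the term without $\mathcal A$ is $\chi_T(x,y)G_0(x,t_1;x,t_3)$. By Lemma~\ref{l3}(a,c), it is at least $(c-C\delta)\chi_T(x,y)$. For $u\in\{x,v\}$, Lemmas~\ref{l2}(a) and \ref{l3} give
\[
\int_0^\beta ds\,\langle\mathcal T\,n_u(\tau)b_x(t_1)b_y^\dagger(s)\rangle\le\bar n_u\chi_T(x,y)+C\chi_T(u,y)\le C\chi_T(x,y),
\]
and $\langle\mathcal T\,n_u'(\tau)b_x'(t_1)b_x'^\dagger(t_3)\rangle\le C$. The term with $\mathcal A$ is therefore at most $C\delta\chi_T(x,y)$. The three times range over a volume $\delta^3/2$, so
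\[
R_2\ge\tfrac12J^2\delta^3(c-C\delta)\,ZZ'\chi_T(x,y).
\]
A sufficiently small constant $\delta$ completes the proof.
\end{proof}

\subsection{Separation from the exact phase boundary}
\begin{proof}[Proof of Theorem~\ref{t3}]
For large $\beta$ we still have $r(J\chi_S\Gamma)<1$. The vector $\phi=(1-J\chi_S\Gamma)^{-1}\mathbf 1$ satisfies $\phi\ge\mathbf 1$ and stays bounded as $\beta\to\infty$. Extend it periodically to the torus. With $Q=J\chi_0W$, we have $Q\phi\le\phi$. Let $\Pi$ project onto $\partial$, and put $X=\Pi\chi_0\Pi$. Then $W=\Pi W\Pi$ and $r(JXW)\le1$.

\emph{Step 1: bounds on $\partial$.} Lemma~\ref{l3}(b) gives $X\ge\Pi/D$, and clearly $W^2\ge\Pi$. Hence $(JXW)^2\ge J^2X/D$, so $\|X\|=r(X)\le D/J^2$. Iterating Eq.~(\ref{strict}) gives
\begin{equation}\label{series}
\Pi\chi_T\le\sum_{k\ge0}(1+c_0)^{-k-1}(JXW)^k\,\Pi\chi_0 .
\end{equation}
Since $X\succeq0$, we can write $(JXW)^kX=X^{1/2}(JX^{1/2}WX^{1/2})^kX^{1/2}$. The symmetric matrix in parentheses has norm $r(JXW)\le1$. Therefore
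\begin{equation}\label{seam}
\|\Pi\chi_T\Pi\|\le\|X\|/c_0\le C .
\end{equation}
The matrix $(JXW)^k\Pi\chi_0$ has range at most $(k+1)(\max_iL_i+1)$. Its row sums are bounded independently of $k$, $K$ and large $\beta$, because $Q\phi\le\phi$. By Eq.~(\ref{series}), for all $K$ above a threshold depending on $S$, $J$ and $\mu$,
\begin{equation}\label{tail}
\sum_{y:\,|y-x|\ge K/4}\chi_T(x,y)\le1\qquad(x\in\partial).
\end{equation}

\emph{Step 2: slabs.} Fix a direction $i$, and let $x_0$ be an endpoint of a bond near the origin that crosses the tile face $y_i=0$. All translates $x_0+n$, with $n\in\mathbb Z^d$ and $n_i=0$, lie in $\partial$. On this set the constant vector is an eigenvector of the restriction of $\chi_T$. Equation~(\ref{seam}) therefore gives $\sum_n\chi_T(x_0,x_0+n)\le C$. Using translation invariance, and moving both arguments along a bounded number of bonds, we find a constant $F$ with
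\begin{equation}\label{slab}
\sum_{y:\,|y_i-x_i|\le1}\chi_T(x,y)\le F\qquad\text{for all }x\text{ and }i .
\end{equation}

\emph{Step 3: half-spaces.} Let $p(x)=\sum_y\chi_T(x,y)$. This function is $\mathbb Z^d$-periodic, so Lemma~\ref{l3}(b) gives $\max p\le C\min p$. Choose $x\in\partial$ to minimize $\phi/p$ on $\partial$. By periodicity we may take $x\in S$. The row $Q(x,\cdot)$ is supported on $\partial$, so $Q\phi\le\phi$ implies
\begin{equation}\label{super}
\sum_vQ(x,v)p(v)\le p(x),\qquad\text{and hence}\qquad\sum_vQ(x,v)\le C .
\end{equation}
The site $x$ has a neighbor outside $S$, so $x_i\ge L_i-1$ or $x_i<1$ for some $i$. We treat the first case; the second follows by reversing the direction.

Let $f$ be the indicator function of $\{y:1<y_i-x_i<K/4\}$. It vanishes on $S$, so $(\chi_0f)(x)=0$. By (R) and Eqs.~(\ref{tail}) and (\ref{slab}),
\[
(\chi_Tf)(x)\ge\tfrac12\big[p(x)-F-1\big].
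\]
If $Q(x,v)>0$, then $v$ is adjacent to $S$. For large $K$ it follows that $-1<y_i-v_i<K/2$ on the support of $f$. By (R) and Eq.~(\ref{slab}), $(\chi_Tf)(v)\le\frac12p(v)+F$. Now sum Eq.~(\ref{strict}) against $f$ and use Eq.~(\ref{super}):
\[
\tfrac12(1+c_0)\big[p(x)-F-1\big]\le\tfrac12p(x)+CF .
\]
Since $c_0>0$, this bounds $p(x)$ by a constant. Hence $\|\chi_T\|\le\max p\le C$.

\emph{Step 4: the cluster and the infinite lattice.} Equation~(\ref{comp}) also gives $\chi_0\le\chi_T+J\chi_0W\chi_T$. Multiplying by $\Pi$ on the left yields $\|\Pi\chi_0\|\le(1+zJ\|X\|)\|\chi_T\|\le C$. The same inequality then yields $\|\chi_0\|\le(1+zJ\|\chi_0\Pi\|)\|\chi_T\|\le C$.

Thus $\|\chi_S\|$ and $\|\chi_T\|$ are at most $1/\gamma$ for all large $\beta$, with a constant $\gamma<zJ_1$. By Eqs.~(\ref{norm}) and (\ref{var}), every point of the region (\ref{diamond}) is regular for the torus. The ground-state particle number is therefore constant there. This holds for arbitrarily large tori, so the limiting energy per site is affine in $\mu'$ in that region.
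\end{proof}

\subsection{The prediction error}
In this subsection $\chi_S$ denotes the zero-temperature limit. We first bound the error in the susceptibility.

\begin{lemma}\label{l5}
Suppose that $\chi_S(x,y)\le Ae^{-2\kappa|x-y|}$ at a regular point of $\mathcal W$, with $A\ge1$ and $1/\ell\le\kappa\le1$. Put $\zeta=CA^2\ell^{2d}e^{-\kappa\ell/2}$ with $C$ sufficiently large. If $\zeta\le1/2$, then the point is regular for $B$, $\eta\le1/2$, and the row sums of $\chi^+-\chi_S$ are at most $\zeta$.
\end{lemma}
\begin{proof}
Let $\|Y\|_\kappa=\max_x\sum_y|Y(x,y)|e^{\kappa|x-y|}$. At large finite $\beta$ the hypothesis holds with $2A$, so $\|\chi_S\|_\kappa\le CA\ell^d$.

Given $x\in B$, place $B$ in a corner of $S$ so that, in each direction, the face of $B$ nearer to $x$ lies on a face of $S$. Every site of $S\setminus B$ is then at least $\ell/2$ from $x$. Equation~(\ref{comp}), with the uncut system as $\chi'$, gives for $y\in B$
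\[
\chi_B(x,y)\le\chi_S(x,y)+J\sum_{v\in S\setminus B}\ \sum_{u\in B,\;u\sim v}\chi_S(x,v)\chi_B(u,y).
\]
Multiply by $e^{\kappa|x-y|}$, sum over $y$ and maximize over $x$:
\[
\|\chi_B\|_\kappa\le CA\ell^d+CA\ell^de^{-\kappa\ell/2}\|\chi_B\|_\kappa .
\]
The last coefficient is at most $1/2$, so $\|\chi_B\|_\kappa\le CA\ell^d$ for all large $\beta$. The point is thus regular for $B$. The sites $u$ in the definition of $E(x,v)$ are farther than $\ell/2-2$ from $x$, so $\eta\le CA\ell^de^{-\kappa\ell/2}$. Finally, Eq.~(\ref{cert}) bounds the row sums of $\chi^+-\chi_S$ by $4\eta\|\chi_S\|_\kappa\le\zeta$.
\end{proof}

Next we need the dependence on $\mu$ at fixed $J$.

\begin{lemma}\label{l6}
Let $I$ be as in Theorem~\ref{t2}, with half-width $a$, and let $g$ be the distance from $\mu\in I$ to the nearer end of $I$.

(a) $c\preceq\chi_S\preceq C/g^2$.

(b) For $0<\theta\le1/2$, the set $\{\mu\in I:1-\theta\le\rho_S<1\}$ has length at most $C\sqrt\theta$.

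(c) $\chi_S(x,y)\le C(ag)^{-1}\exp(-c\,a^{3/2}g^{1/2}|x-y|)$.
\end{lemma}
\begin{proof}
(a) For a real unit vector $f$, put $b_f=\sum_xf_xb_x$, and let $\Omega$ be the ground state. Let $\nu$ be the sum of the spectral measures of the excitation energy $\omega$ in the vectors $b_f^\dagger\Omega$ and $b_f\Omega$. It is supported on $\omega\ge g$, and
\[
\int\frac{d\nu}\omega=\langle f,\chi_Sf\rangle,\qquad\int d\nu\ge1,\qquad
\int\omega\,d\nu=\langle[b_f,[H,b_f^\dagger]]\rangle=2\sum_x\bar n_xf_x^2-\langle f,wf\rangle\le C .
\]
The lower bound follows from Cauchy-Schwarz, and the upper bound from $1/\omega\le\omega/g^2$.

(b) The ground state does not change within $I$. Hence
\begin{equation}\label{laplace}
\chi_S(x,y)=\int_{-\infty}^{\infty}e^{\mu t}k_{xy}(t)\,dt ,
\end{equation}
where the integrand is $G(x,t;y,0)$ and $k_{xy}\ge0$ is independent of $\mu$. Lemma~\ref{l3}(c) gives $G\le D\chi_S(x,y)$. Thus $\partial_\mu^2\log\chi_S(x,y)$ is the variance of a probability density bounded by $D$, which is at least $1/(12D^2)$.

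Kingman's theorem \cite{Kingman} states that a matrix whose entries are log-convex or identically zero has a spectral radius with the same property. Applied to $e^{-\mu^2/(24D^2)}J\chi_S\Gamma$, it shows that $\log\rho_S-\mu^2/(24D^2)$ is convex. The set in (b) therefore consists of at most two intervals. If one of them contains $\mu$ and $\mu\pm\delta$, the second difference of $\log\rho_S$ gives $\delta^2/(12D^2)\le2|\log(1-\theta)|$.

(c) We use polynomial approximation, in the spirit of Ref.~\cite{Demko}. Let $\mu_0$ be the center of $I$, and put $s=(\mu-\mu_0)/a$. The Lehmann representation has the form
\[
\chi_S=\int_{-1}^1\frac{d\lambda(u)}{1-su},
\]
where $\lambda$ is a positive semidefinite matrix measure of total mass $\chi_S(\mu_0)$. By (a), $\|\chi_S\|\le M=C/a^2$ for real $|s|\le1/2$. Put $\xi=e^{-\kappa_M|x-y|}$. Equations~(\ref{decay}) and (\ref{laplace}) give $|\chi_S(x,y)|\le2M\xi$ on the complex disk $|s|\le1/2$. By Cauchy's estimate, $|\int u^kd\lambda_{xy}|\le2^{k+1}M\xi$.

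The Chebyshev polynomials satisfy $|T_k|\le1$ on $[-1,1]$. The absolute values of their coefficients, weighted by the powers of two, add up to $|T_k(2i)|\le5^k$. With $\sigma=\sqrt{1-s^2}$, we obtain
\[
\Big|\int T_k\,d\lambda_{xy}\Big|\le2M\min\{1,5^k\xi\}\le2Me^{k\sigma/2}\xi^{\sigma/4}.
\]
Now use the expansion $\sigma/(1-su)=1+2\sum_{k\ge1}[s/(1+\sigma)]^kT_k(u)$, in which $|s|/(1+\sigma)\le e^{-\sigma}$. It gives $\chi_S(x,y)\le10M\sigma^{-2}\xi^{\sigma/4}$. The claim follows from $\sigma^2\ge g/a$ and $\kappa_M\ge ca^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t2}]
By adjusting $C$, we may assume that $\ell$ is large. We first convert Lemma~\ref{l5} into a bound on $\rho^+$.

For the site-resolved closure, the symmetric matrix $\chi^+-\chi_S$ has norm at most $\zeta$. For small $\zeta$, Lemma~\ref{l6}(a) then gives $0\prec\chi^+\preceq(1+C\zeta)\chi_S$. For a positive definite $\chi$ with nonnegative entries, $r(\chi\Gamma)=\max_f\langle f,\Gamma f\rangle/\langle f,\chi^{-1}f\rangle$. Therefore
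\begin{equation}\label{r1}
\rho^+\le(1+C\zeta)\rho_S .
\end{equation}
For the common-field closure, $\rho_S$ is the spectral radius of the $q\times q$ matrix $J\langle\alpha_j,\chi_Sv_k\rangle$. Its entries are at most $CA\ell^d$, and they change by at most $C\zeta$ when $\chi^+$ replaces $\chi_S$. The spectra of two $q\times q$ matrices $Y,Y'$ are within Hausdorff distance $(\|Y\|+\|Y'\|)^{1-1/q}\|Y-Y'\|^{1/q}$ \cite{Elsner}. Therefore
\begin{equation}\label{r2}
\rho^+\le\rho_S+CA\ell^d\zeta^{1/q}.
\end{equation}

(a) At every point of $\mathcal M_S\cap\mathcal W$, Theorem~\ref{t3} gives $\|\chi_S\|\le1/\gamma$. By Eq.~(\ref{decay}), Lemma~\ref{l5} applies with constant $A$ and $\kappa$, so $\zeta\le Ce^{-c\ell}$. By Eq.~(\ref{r1}), the point can be missed only if $\rho_S\ge1-Ce^{-c\ell}$. Lemma~\ref{l6}(b) shows that such points have exponentially small length in each interval $I$. By Eqs.~(\ref{norm}) and (\ref{var}), all chemical potentials within $\gamma$ of a Mott point are regular for $S$. Hence at most $2+(\mu_2-\mu_1)/(2\gamma)$ intervals contain Mott points.

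(b) Suppose that $g\ge k^2a^{-3}\ell^{-2}\log^2\ell$, where $k\ge1$ is a constant. By Lemma~\ref{l6}(c), the decay hypothesis of Lemma~\ref{l5} holds with $A=C\ell^2$ and $\kappa=ck\log\ell/\ell$. Thus $\zeta\le C\ell^{4+2d-ck/2}$. For $k$ large enough, Eqs.~(\ref{r1}) and (\ref{r2}) give $\rho^+\le\rho_S+\ell^{-4}$ at all such Mott points. By Lemma~\ref{l6}(b), the missed ones have length at most $C\ell^{-2}$. The remaining points of $I$ have length at most $2k^2a^{-3}\ell^{-2}\log^2\ell$. This proves the first bound. The error is also at most $|I|$, and the smaller of these two bounds is at most $C\sqrt{\log\ell/\ell}$.
\end{proof}

\subsection{Computational cost}
Computing $\chi_B$ takes one ground state and two linear solves per site of $B$. By Lemma~\ref{l3}(a), only sectors with $O(\ell^d)$ particles are needed, and these have dimension $e^{O(\ell^d)}$. Equation~(\ref{pred}) takes $O(|S|^3)$ arithmetic operations. So does the test $\rho^+<1$, which holds exactly when $(1-J\chi^+\Gamma)\phi=\mathbf 1$ has a positive solution.

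In the setting of Theorem~\ref{t2}(a), an error $\varepsilon$ therefore needs only $\ell=O(\log(1/\varepsilon))$. The cost for each parameter point is
\begin{equation}
\exp\big[O(\log^d(1/\varepsilon))\big]+O(|S|^3).
\end{equation}
In the setting of Theorem~\ref{t2}(b), the first term is larger but still independent of $S$. By contrast, each anchor in Refs.~\cite{Lin,Yang} involves a Hilbert space of dimension exponential in $|S|$, and new anchors are needed for each target.

\section{Conclusion}
We have constructed a $\Delta$-Learning scheme for the cluster Gutzwiller method that uses no sample of the target cluster. One training cluster serves all larger targets, and at fixed accuracy the cost is polynomial in the target size. The predicted lobes lie inside the target lobes, and the error tends to zero uniformly in the target size, exponentially fast for site-resolved fields. We have also shown that the site-resolved method has a bias that no increase of the cluster size removes.

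These results are analytical, and their constants have not been optimized. We make no numerical comparison with Refs.~\cite{Lin,Yang} at the small sizes studied there. For the central-site closure of Ref.~\cite{Luhmann} we obtain the algebraic rates of Theorem~\ref{t2}(b), and Theorem~\ref{t3} does not apply to it. The proofs use on-site repulsion and nonnegative hopping, so extended and frustrated models remain to be treated.

\end{document}
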